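\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}[section]
\def\Pr{{\sf P}}\def\E{{\sf E}}\def\Var{{\sf Var}}\def\Cov{{\sf Cov}}
\def\eps{\varepsilon}\def\R{\mathbb R}\def\N{{\cal N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{\Large\bf Output-Sensitive Algorithms for Computing Gaussian Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the number of membership queries needed to estimate the Gaussian measure $\gamma(K)$ of a convex set $K\subseteq\R^n$ in terms of the answer itself. If $K$ contains the unit ball, then $O(nL^2/\eps^2+nL^{3/2}\log^4n)$ queries give relative error $\eps$, where $L=\min\{n,\ln(e/\gamma(K))\}$. This is $O(n^3/\eps^2)$ on every input, with no logarithmic factors, and it is subcubic unless $\gamma(K)$ is exponentially small. A second algorithm needs only a small known ball, placed anywhere in $K$, and uses $O^*(\sqrt n)\cdot\mathrm{polylog}(1/\gamma(K))$ queries. The dimension cannot be removed altogether: $n^{\Omega(1)}$ queries are necessary even when $\gamma(K)\ge\exp(-\ln^4n)$.
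\end{abstract}

\section{Introduction}

Estimating the probability that a Gaussian vector falls in a convex set is a basic task in statistics and a standard test case for high-dimensional integration. Polynomial-time algorithms go back to Dyer, Frieze and Kannan \cite{DFK} and Applegate and Kannan \cite{AK}. Lov\'asz and Vempala \cite{LV} integrate any logconcave function with $O^*(n^4)$ queries.\footnote{$O^*$ hides logarithmic factors and the dependence on the error.} For a Gaussian restricted to a convex set containing the unit ball, Cousins and Vempala \cite{CV14} reached $O^*(n^3)$. The journal version \cite{CV18} gives the bound
\[
O\big(n^3\eps^{-2}\log^2n\,\log^2(n/\eps)\,\log(1/p)\big)
\]
for relative error $\eps$ and failure probability $p$.

The cubic bound has since been extended to well-rounded logconcave functions \cite{KV24}, and to the volume of arbitrary convex bodies \cite{LPST}. The cost of one sample has dropped to $O^*(n^{2.5})$ \cite{KV25,KV26}. To our knowledge, however, the bound above is still the best published one for Gaussian volume. The only exception is the range in which plain Monte Carlo, with cost $1/(\eps^2\gamma(K))$, is cheaper.

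The cubic bound ignores the size of the answer. A set containing the unit ball can have measure $n^{-\Theta(n)}$, but in rare-event estimation the logarithm of the probability is typically far smaller than the dimension. We show that this can be exploited for every convex set, with no smoothness assumption. Throughout, $\gamma$ is the standard Gaussian measure and $B_n$ is the unit ball.

\begin{problem}[Gaussian Volume]
The input is a closed convex set $K\subseteq\R^n$, accessed by membership queries, and $\eps\in(0,1/2]$. The goal is a number $W$ with $|W-\gamma(K)|\le\eps\gamma(K)$.
\end{problem}

Our first result has the same hypothesis as \cite{CV14,CV18} and a smaller bound on every input.

\begin{theorem}\label{thm:main}
Let $B_n\subseteq K$ and $L=\min\{n,\ln(e/\gamma(K))\}$. There is an algorithm that, for any $\eps,p\in(0,1/2]$ and without knowing $L$, with probability $1-p$ estimates $\gamma(K)$ to relative error $\eps$ using
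\[
O\Big(\Big(\frac{nL^2}{\eps^2}+nL^{3/2}\log^4n\Big)\log\frac1p\Big)
\]
queries. In particular, $O(n^3\eps^{-2}\log(1/p))$ queries always suffice.
\end{theorem}

The second result is sublinear in the dimension and drops the unit ball hypothesis. After an affine change of variables it applies to any nondegenerate Gaussian.

\begin{theorem}\label{thm:sub}
Suppose a ball $x_0+rB_n\subseteq K$ is given, with $\|x_0\|\le R$ and $r\le1\le R$. For any $L\ge1$ and $\eps\in(0,1/2]$, there is an algorithm that makes
\[
\frac{\sqrt n}{\eps^2}\Big(L+\log\frac{nR}{r\eps}\Big)^{O(1)}
\]
queries and, with probability $3/4$, returns $W$ with $|W-\gamma(K)|\le\eps\max\{\gamma(K),e^{-L}\}$.
\end{theorem}

Taking medians and doubling $L$ until $W\ge2e^{-L}$ gives relative error $\eps$ with $L=O(\ln(e/\gamma(K)))$.

These bounds invite the conjecture that $\mathrm{poly}(L,\log n,1/\eps)$ queries suffice. We disprove it.

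\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that the following holds for large $n$. Any algorithm that achieves relative error $1/2$ with probability $3/4$, for every convex $K\supseteq B_n$ with $\gamma(K)\ge\exp(-\ln^4n)$, makes at least $n^c$ queries in the worst case.
\end{theorem}

For such sets, therefore, the complexity lies between $n^c$ and $O^*(\sqrt n)$.

\section{Overview of results and techniques}

Let $x_0+rB_n\subseteq K$; for Theorem \ref{thm:main} take $x_0=0$ and $r=1$. Put
\[
K_s=x_0+(1+s)(K-x_0),\qquad F(x)=\min\{s\ge0:x\in K_s\}.
\]
The function $F$ is convex and $(1/r)$-Lipschitz, and it vanishes exactly on $K$. One query decides whether $F(x)\le s$. For a convex $H\ge0$ on $\R^d$, write $Z_H(\beta)=\E_\gamma e^{-\beta H}$, and let $\pi_{\beta H}$ be the probability measure proportional to $e^{-\beta H}\gamma$.

\subsection{Outline of the volume algorithms}

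Gaussian cooling varies the variance of the Gaussian, and so it pays for the fluctuations of $\|x\|^2$ in all $n$ coordinates. We keep the Gaussian fixed and raise $\beta$ in $\pi_{\beta F}$. Penalizing the gauge in this way is an idea of \cite{AK}, and the geometric schedule follows \cite{LV}. We show that $\beta$ can grow by a factor $1+1/\sqrt L$ per phase and can stop at $O(\sqrt{nL})$.

Gopi, Lee and Liu \cite{GLL} showed that the proximal sampler of \cite{LST} handles a $\Gamma$-Lipschitz convex potential with $O^*(\Gamma^2)$ evaluations. We prove a variant that tolerates noisy evaluations. In Theorem \ref{thm:main} it only supplies starting points. The averages are taken along the preconditioned Crank--Nicolson Metropolis chain \cite{CRSW}, for which we prove a variance bound without logarithms.

For Theorem \ref{thm:sub} the penalty may be exponentially steep. The key fact is that averaging a logconcave function over a few random directions makes its logarithm Lipschitz outside a negligible set, however steep it was before. The averaged function is a low-dimensional integral, so it is cheap to estimate.

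\subsection{Outline of the lower bound}

We intersect about $\log n/\log\log n$ random bodies whose constraints live at finer and finer angular scales. Each is modeled on Nazarov's random polytope \cite{Naz}, which was used for query lower bounds in \cite{CDNSW}. We write it as a Poisson process of Brown--Resnick type \cite{BR}.

The fine constraints hide the coarse ones, in the spirit of Nemirovski's lower bounds for optimization. To get past one scale, an algorithm must get past the next finer scale at many separate places. It could try instead to learn the normal of a coarse constraint from many nearby queries. To prevent this, we replace each constraint by a tree of noisy copies.

\subsection{Preliminaries}

We write $C$ for a sufficiently large absolute constant, $\Phi$ for the normal distribution function, and $d_{tv}$ for total variation distance. We use the following known facts.

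\begin{enumerate}
\item[(F1)] If $\nu\propto e^{-V}\N(y,hI)$ with $V$ convex, then $\Var_\nu f\le h\,\E_\nu\|\nabla f\|^2$. Marginals of logconcave functions are logconcave. See \cite{BL}.
\item[(F2)] If $X$ has density $e^{-V}$ on $\R^d$ with $V$ convex, then $\Var\,V(X)\le d$ \cite{FMW}.
\item[(F3)] $\Phi^{-1}(\gamma(\cdot))$ is concave under Minkowski combinations of convex sets \cite{Ehr}.
\item[(F4)] Let $g\sim\gamma$ in $\R^d$. If $f$ is $1$-Lipschitz, then $\E e^{t(f(g)-\E f(g))}\le e^{t^2/2}$. Also $\Pr(\|g\|^2\le d-2\sqrt{dt})\le e^{-t}$ and $\Pr(\|g\|^2\ge2d)\le e^{-d/8}$.
\item[(F5)] Let $T$ be a set of unit vectors in $\R^n$, let $w=\E\sup_{c\in T}\ip cg$, and let $G$ be an $n\times k$ standard Gaussian matrix. Then $\inf_{c\in T}\|G^{\top}c\|\ge\sqrt{k-1}-w-t$ with probability at least $1-e^{-t^2/2}$ \cite{Gor}.
\item[(F6)] Let $V\ge0$ on $\R^k$ be convex and $A$-Lipschitz, with $V(0)\le A$ and $A\ge2$. Then $\pi_V$ can be sampled to total variation $\eta$ with $(k\log(A/\eta))^{O(1)}$ tests of the form ``$V(v)\le t$''. This is the sampler of \cite{LV}, applied to $e^{-t-\|v\|^2/2}1[t\ge V(v)]$ and started at a near-maximizer found by the ellipsoid method.
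\end{enumerate}

An \emph{$\eta$-estimate} of $Z>0$ is a random variable whose law is within total variation $\eta$ of a law on $[Z/2,2Z]$ with mean $Z$. A variable in $[Z/2,2Z]$ with mean $(1\pm\eta)Z$ is an $O(\eta)$-estimate, since mixing in an endpoint with weight $O(\eta)$ corrects the mean.

\section{Algorithms}

For a step size $h$, let $Q_x=\N(\sqrt{1-h}\,x,hI)$. Figure \ref{fig:walks} gives two random walks for $\pi_V$, where $V$ is convex and $\Gamma$-Lipschitz with $\Gamma\ge1$. A \emph{weight} of $x$ means a fresh $\eta$-estimate of $e^{-V(x)}$.

\begin{figure}[ht]
\fbox{\parbox{0.97\textwidth}{
{\bf Sample}$(V,\Gamma,\eta,x)$: Let $\ell=\ln(1/\eta)$ and $h=1/(2\Gamma^2\ell)$. Repeat $\lceil\ell/h\rceil$ times, then return $x$.
\begin{enumerate}
\item Draw $y\sim Q_x$. Draw $x_*\sim Q_y$ and a weight $w_*$ of $x_*$.
\item Draw $x'\sim Q_y$ and a weight $w'$ of $x'$, and accept with probability $\min\{1,w'/(30w_*)\}$. Retry until acceptance, at most $1000\ell$ times. Set $x\leftarrow x'$.
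\end{enumerate}
{\bf Metropolis step}$(V,\Gamma,x)$: Let $h=1/(2\Gamma^2)$. Draw $y\sim Q_x$ and then $x'\sim Q_y$. Move to $x'$ with probability $\min\{1,e^{V(x)-V(x')}\}$.
}}
\caption{The two walks}\label{fig:walks}
\end{figure}

Figure \ref{fig:main} gives the algorithm for Theorem \ref{thm:main}, with a guess $\lambda\in[1,n]$ for $L$. For $\lambda=L$, its main cost is
\[
O(\sqrt L)\text{ expensive phases}\times O(\sqrt L/\eps^2)\text{ effective samples}\times O(nL)\text{ steps}=O(nL^2/\eps^2).
\]

\begin{figure}[ht]
\fbox{\parbox{0.97\textwidth}{
{\bf Volume}$(K,\eps,\lambda)$: Let $\alpha=1/\sqrt\lambda$ and $\beta_i=(1+\alpha)^i/\sqrt n$. Let $m$ be least with $\beta_m\ge4\sqrt{n\lambda}$. Put $\Gamma_i=\max\{1,\beta_i\}$ and $S=\sum_{i=0}^m\Gamma_i$.
\begin{enumerate}
\item Draw $\lceil C/\eps^2\rceil$ pairs $x\sim\gamma$, $E\sim\mathrm{Exp}(1)$. Let $W_{-1}$ be the fraction with $\beta_0F(x)\le E$.
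\item Independently for $i=0,\dots,m$:
\begin{itemize}
\item Start at {\bf Sample}$(\beta_iF,\Gamma_i,n^{-10}/C,0)$ and take $N_i=\lceil C\Gamma_iS/\eps^2\rceil$ Metropolis steps.
\item If $i<m$, let $W_i$ be the average along the walk of the unbiased estimates of $e^{-\alpha\beta_iF}$ from Lemma \ref{lem:step}. If $i=m$, let $W_i$ be the average of $1_K$.
\end{itemize}
\item Return $W_{-1}W_0\cdots W_m$.
\end{enumerate}
}}
\caption{The volume algorithm}\label{fig:main}
\end{figure}

The algorithm for Theorem \ref{thm:sub} averages $\lceil C/\eps^2\rceil$ independent runs of Figure \ref{fig:sub}.

\begin{figure}[ht]
\fbox{\parbox{0.97\textwidth}{
{\bf Round}$(K,\eps,L)$: Let $\lambda=\lceil C(L+\ln\frac{nR}{r\eps})\rceil$, $k=160\lambda$, $\eta=e^{-\lambda}$, $\tau^2=1/(8k^2\sqrt n)$ and $\alpha=1/(Ck^4)$.
Let $\beta_0=0$ and $\beta_i=e^{-3k}(1+\alpha)^{i-1}$ for $i\ge1$. Let $m$ be least with $\beta_m\ge e^{2k}$.
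\begin{enumerate}
\item Draw an $n\times k$ standard Gaussian matrix $G$. Put $H(y,v)=F(y+\tau Gv)$ and $V_i(y)=-\ln\E_{v\sim\gamma}e^{-\beta_iH(y,v)}$. Draw $(y_0,v_0)\sim\gamma$ and set $W_0=1$.
\item For $i=1,\dots,m$:
\begin{itemize}
\item Set $W_i=W_{i-1}e^{-(\beta_i-\beta_{i-1})H(y_{i-1},v_{i-1})}$. If $W_i<\eta$, return $0$.
\item Set $y_i=$ {\bf Sample}$(V_i,24/\tau,\eta,y_{i-1})$. The weight of $y$ is computed by applying Lemma \ref{lem:product} and (F6) to $H(y,\cdot)$.
\item Draw $v_i\sim\pi_{\beta_iH(y_i,\cdot)}$ using (F6).
\end{itemize}
\item Let $X=y_m+\tau Gv_m$ and $\sigma^2=1+\tau^2\|v_m\|^2$. Return $W_m\omega$, where
\[
\omega=\sigma^ne^{-(1-\sigma^{-2})\|X\|^2/2}\cdot1\big[X\in K,\ \|v_m\|^2\le2k,\ \|X\|^2\ge n-2\sqrt{nk}\big].
\]
\end{enumerate}
}}
\caption{One round of the sublinear algorithm. Every call to (F6) has error $e^{-k}$.}\label{fig:sub}
\end{figure}

\section{Geometric estimates}

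The first lemma tells us when to stop annealing.

\begin{lemma}\label{lem:stop}
We have $Z_F(\beta)\le\gamma(K)+(\sqrt n+\|x_0\|)/\beta$. In the setting of Theorem \ref{thm:main}, also $Z_F(\beta)\le2\gamma(K)$ for $\beta\ge4\sqrt{nL}$.
\end{lemma}
\begin{proof}
Write $Z_F(\beta)=\int_0^\infty\beta e^{-\beta s}\gamma(K_s)\,ds$. The number $\gamma(K_s)$ is the measure of $K$ under $\N(\frac s{1+s}x_0,(1+s)^{-2}I)$. This law has relative entropy at most $s^2(n+\|x_0\|^2/2)$ with respect to $\gamma$. Pinsker's inequality gives $\gamma(K_s)\le\gamma(K)+s(\sqrt n+\|x_0\|)$, and the first claim follows.

Now let $x_0=0$. By (F1), $\ln\gamma(K_s)$ is concave in $s$. Its derivative at $0$ is $\Lambda=n-\E_\gamma(\|x\|^2\mid K)\le n$. For $t>0$, Jensen's inequality gives
\[
\gamma(K)e^{t\Lambda}\le\E_\gamma e^{t(n-\|x\|^2)}=e^{tn}(1+2t)^{-n/2}\le e^{nt^2}.
\]
Optimizing $t$ yields $\Lambda\le2\sqrt{n\ln(1/\gamma(K))}$. Thus $\Lambda\le2\sqrt{nL}\le\beta/2$, and $Z_F(\beta)\le\gamma(K)\beta/(\beta-\Lambda)\le2\gamma(K)$.
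\end{proof}

The second lemma controls the annealing rate. Its reduction to one dimension is the device used by Paouris and Valettas \cite{PV}.

\begin{lemma}\label{lem:var}
For convex $H:\R^d\to[0,\infty)$,
\[
\beta^2(\ln Z_H)''(\beta)=\Var_{\pi_{\beta H}}(\beta H)\le8\ln(e/Z_H(\beta)).
\]
If $H(0)=0$, this variance is also at most $4d$.
\end{lemma}
\begin{proof}
Apply (F2) to $\beta H+\|x\|^2/2$ and (F1) to $\|x\|^2/2$. Under $\pi_{\beta H}$ this gives
\begin{equation}\label{eq:var}
\Var(\beta H)\le2d+2\E\|x\|^2.
\end{equation}
If $H(0)=0$, then $e^{-\beta H}$ is nonincreasing along rays, so $\E\|x\|^2\le d$.

In general, let $\varphi(t)=\inf\{s:\gamma(H\le s)\ge\Phi(t)\}$. By (F3), $\varphi$ is convex on $\R$. Under Gaussian measure $\varphi$ and $H$ have the same law, so we may assume $d=1$. Jensen's inequality then gives $e^{\E x^2/4}\le\E e^{x^2/4}\le\sqrt2/Z_H(\beta)$. Substitute this into \eqref{eq:var}.
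\end{proof}

The third lemma is the basis of the sublinear algorithm.

\begin{lemma}\label{lem:smooth}
Let $V:\R^n\to[0,\infty)$ be convex, let $k\ge4$ and $\tau>0$, and put $\Gamma=24/\tau$. For an $n\times k$ standard Gaussian matrix $G$, define
\[
V_G(y)=-\ln\E_{v\sim\gamma}e^{-V(y+\tau Gv)},\qquad U_G(y)=\min_{z}\big(V_G(z)+\Gamma\|y-z\|\big).
\]
Then $U_G$ is convex and $\Gamma$-Lipschitz, $0\le U_G\le V_G$, and for each fixed $y$,
\[
\E_G\big(e^{-U_G(y)}\,1[U_G(y)\ne V_G(y)]\big)\le3e^{-k/32}.
\]
\end{lemma}
\begin{proof}
The function $V_G$ is convex by (F1), which gives the first assertions. Consider the following set, which does not depend on $G$:
\[
T=\{c:\|c\|=1,\ \ \Gamma\ip c{x-y}\le V(x)+2k\text{ for all }x\}.
\]
We claim that if $U_G(y)\ne V_G(y)$ and $U_G(y)\le k$, then some $c\in T$ has $\|G^\top c\|\le\sqrt k/12$.

Indeed, the minimizer $z$ differs from $y$, and $V_G(z)\le k$. With $c=(y-z)/\|y-z\|$, the vector $\Gamma c$ is a subgradient of $V_G$ at $z$. The density of $v/2$ is at most $2^k$ times that of $v$. Using convexity and $V\ge0$, we get
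\[
e^{-V_G((x+z)/2)}\ge2^{-k}\,\E_ve^{-V((x+z+\tau Gv)/2)}\ge2^{-k}e^{-V(x)/2}e^{-V_G(z)}.
\]
Hence $\Gamma\ip c{x-y}\le\Gamma\ip c{x-z}\le V(x)+2k$, so $c\in T$. Next, for $u\in\R^k$, Cauchy--Schwarz gives
\[
e^{-V_G(z+\tau Gu)}=\E_v\,e^{-V(z+\tau Gv)}e^{\ip uv-\|u\|^2/2}\ge e^{-2V_G(z)-\|u\|^2}.
\]
Hence $24\ip{G^\top c}u\le k+\|u\|^2$. Taking $u=12G^\top c$ proves the claim.

If $T$ is empty, the expectation is at most $e^{-k}$. Otherwise let $h_T(x)=\sup_{c\in T}\ip cx$ and $w=\E_\gamma h_T$.

Suppose $w\le\sqrt k/2$. By (F5) with $t=\sqrt k/4$, a vector $c$ as in the claim exists with probability at most $e^{-k/32}$. So the expectation is at most $e^{-k/32}+e^{-k}$.

Suppose $w>\sqrt k/2$. The definition of $T$ gives $V(z+\tau Gv)+\Gamma\|y-z\|\ge24h_T(Gv)-2k$ for all $z$ and $v$. Therefore
\[
e^{-U_G(y)}\le\E_v\min\{1,e^{2k-24h_T(Gv)}\}.
\]
The variable $h_T(Gv)$ has the law of $\|v\|h_T(g)$ with $g\sim\gamma$. By (F4), we have $\|v\|\ge\sqrt k/2$ and $h_T(g)\ge\sqrt k/4$ except with probability $2e^{-k/32}$. So $\E e^{-U_G(y)}\le2e^{-k/32}+e^{-k}$.
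\end{proof}

\section{Sampling}

In this section $V$ is convex and $\Gamma$-Lipschitz, $\pi=\pi_V$, and $\nu_y\propto e^{-V}Q_y$. If $X\sim\pi$ and $Y\sim Q_X$, then $X$ has law $\nu_Y$ given $Y$. So the \emph{ideal chain} $P$, which moves from $x$ to $y\sim Q_x$ and then to $x'\sim\nu_y$, is reversible for $\pi$.

Given $y$, write $\xi=V-Q_y(V)$. Under $Q_y$ it satisfies $\E e^{t\xi}\le e^{t^2\Gamma^2h/2}$ by (F4). Hence
\begin{equation}\label{eq:ratio}
e^{-\xi-\Gamma^2h/2}\le d\nu_y/dQ_y\le e^{-\xi}.
\end{equation}

\subsection{A gradient bound}

The following is a discrete-time form of the reverse Poincar\'e inequality of Bakry and Ledoux.

\begin{lemma}\label{lem:grad}
For bounded $f$ and $j\ge1$, we have $\|\nabla P^jf\|^2\le2P^j(f^2)/(e^{2jh}-1)$ pointwise.
\end{lemma}
\begin{proof}
We have $\nabla_y\,\nu_y(f)=h^{-1}\sqrt{1-h}\,\Cov_{\nu_y}(f,x)$, and $\nu_y$ has covariance at most $hI$ by (F1). Differentiating the average over $Q_x$ gives another factor $\sqrt{1-h}$. So
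\[
\|\nabla Pf(x)\|^2\le h^{-1}e^{-2h}\,\E_{y\sim Q_x}\Var_{\nu_y}f.
\]
This has two consequences. The law of total variance gives $P(f^2)-(Pf)^2\ge he^{2h}\|\nabla Pf\|^2$. For smooth $f$, (F1) gives $P\|\nabla f\|^2\ge e^{2h}\|\nabla Pf\|^2$. With $f_i=P^if$, telescoping yields
\[
P^j(f^2)\ge\sum_{i=0}^{j-1}P^i\big(P(f_{j-i-1}^2)-f_{j-i}^2\big)\ge h\sum_{i=1}^{j}e^{2hi}\|\nabla f_j\|^2\ge\frac{e^{2jh}-1}2\|\nabla f_j\|^2.\qedhere
\]
\end{proof}

\subsection{Mixing with noisy weights}

\begin{lemma}\label{lem:sample}
Let $\eta\le1/100$. Suppose the weights are $\eta$-estimates outside a set $D$ and are arbitrary on $D$. Suppose that $D$ is empty, or that the starting point $x$ has law at most $6\pi$. Then {\bf Sample} uses $O(\Gamma^2\ell^3)$ weights. Its output can be coupled to equal a sample from $\pi$ independent of $x$, except with probability
\[
O\big(\Gamma^2\ell^3(\eta+\pi(D))+\eta\,(\E\|x\|+\sqrt n)\big).
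\]
\end{lemma}
\begin{proof}
Integration by parts gives $\E_\pi\|X\|^2\le n+\Gamma\E_\pi\|X\|$, so $\E_\pi\|X\|\le\sqrt n+\Gamma$. For $jh\ge\ell$ and $0\le f\le1$, Lemma \ref{lem:grad} shows that $P^jf$ is $2\eta$-Lipschitz. Hence $d_{tv}(P^j(x,\cdot),\pi)\le2\eta(\|x\|+\sqrt n+\Gamma)$.

It remains to couple each step with an ideal step. We have $Q_y(|\xi|>t)\le2e^{-\ell t^2}$. With \eqref{eq:ratio} this gives
\[
Q_y(|\xi|>1)\le2\eta,\qquad\nu_y(|\xi|>1)=O(\eta),\qquad Q_y(D)\le2\eta+e^2\nu_y(D).
\]
Along the ideal chain, $\E\,\nu_y(D)\le6\pi(D)$. So, at a cost of $O(\ell(\eta+\pi(D)))$ per step, we may assume two things. Every draw comes from $Q_y$ conditioned on $|\xi|\le1$, and every weight is unbiased and within a factor $2$ of $e^{-V}$.

Then $w'/w_*$ lies between $1/(4e^2)$ and $4e^2<30$. Each trial accepts with probability at least $1/1000$, so all trials fail with probability $O(\eta)$. The accepted point has law $\nu_y$ conditioned on $|\xi|\le1$, which is within $O(\eta)$ of $\nu_y$.
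\end{proof}

\subsection{Averages along the Metropolis chain}

The Metropolis chain can stay for a long time at atypical points, so we do not use its spectral gap. We bound the Kipnis--Varadhan variational formula for the variance directly.

\begin{lemma}\label{lem:avg}
Let $X_1,X_2,\dots$ be the stationary Metropolis chain. For bounded $f$,
\[
\Var\Big(\frac1N\sum_{t=1}^Nf(X_t)\Big)=O\big(\Gamma^2\|f\|_{L^4(\pi)}^2/N\big).
\]
\end{lemma}
\begin{proof}
Let $g=f-\pi(f)$, $\psi=\sum_{j\ge1}P^jg$ and $\varphi=g+\psi$. By Lemma \ref{lem:grad} the series converges and $\|\nabla\psi\|_4=O(\|g\|_4/h)$. Also $g=\varphi-P\varphi$.

If $\psi_0$ has mean zero under $\nu_y$, then (F1) applied to $\psi_0^2$ and to $\psi_0$ gives $\|\psi_0\|_4^2\le5h\|\nabla\psi_0\|_4^2$ under $\nu_y$. Hence $\Delta=\varphi(X)-\nu_Y(\varphi)$ satisfies $\|\Delta\|_4^2=O(\|g\|_4^2/h)$.

Take $u\in L^2(\pi)$ and put $a=\min\{1,e^{-\xi}\}$. Let $c(y)$ be the mean of $u$ under the measure proportional to $aQ_y$. Since $\E(\Delta\mid Y)=0$,
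\[
\ip gu_\pi^2=\big(\E\,\Delta\,(u(X)-c(Y))\big)^2\le\E\big(\Delta^2\max\{1,e^{-\xi}\}\big)\cdot\E\big((u-c)^2\min\{1,e^\xi\}\big).
\]
The first factor is $O(\|g\|_4^2/h)$, by Cauchy--Schwarz and \eqref{eq:ratio}. With $Z=\E_\gamma e^{-V}$, the second factor equals
\[
\frac1Z\,\E_{y\sim\gamma}\,\frac{e^{-Q_y(V)}}{2Q_y(a)}\iint(u(x)-u(x'))^2a(x)a(x')\,dQ_y(x)\,dQ_y(x').
\]
Here $Q_y(a)\ge e^{-Q_y(|\xi|)}\ge1/e$, and $e^{-Q_y(V)}a(x)a(x')\le\min\{e^{-V(x)},e^{-V(x')}\}$. So the second factor is at most $e\ip u{(I-\mathcal M)u}_\pi$, where $\mathcal M$ is the Metropolis kernel.

Choose $u=((1+\delta)I-\mathcal M)^{-1}g$, for which $\ip u{(I-\mathcal M)u}\le\ip gu$, and let $\delta\downarrow0$. For the spectral measure $\mu_g$ of $g$, we obtain $\int(1-t)^{-1}d\mu_g(t)=O(\|g\|_4^2/h)$. The variance in the statement is at most $2/N$ times this integral.
\end{proof}

\section{Analysis of the volume algorithms}

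\subsection{Cost of a step}

Evaluating $F$ by binary search would cost a logarithm. We compute only the digits that are needed.

\begin{lemma}\label{lem:step}
Let $V=\beta F$ be $\Gamma$-Lipschitz and let $\alpha\le1$. A step of the stationary Metropolis chain takes $O(1)$ expected queries. So does an unbiased estimate of $e^{-\alpha V(x)}$ with values in $[0,e^{1-\alpha V(x)}]$.
\end{lemma}
\begin{proof}
Maintain $\lceil V(x)\rceil$. Linear search finds $\lceil V(x')\rceil$ with $O(1+|V(x')-V(x)|)$ queries, which has expectation $O(1)$ by \eqref{eq:ratio}. Draw $E\sim\mathrm{Exp}(1)$ and bisect both unit intervals until the test $V(x')-V(x)\le E$ is decided. Since $E$ has density at most $1$, more than $t$ bisections are needed with probability $O(2^{-t})$.

For the estimate, put $j=\lceil V(x)\rceil-1$ and return $e^{-\alpha j}1[V(x)\le j+E'/\alpha]$ with a fresh $E'\sim\mathrm{Exp}(1)$. This takes one query.
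\end{proof}

\subsection{Accuracy and complexity}

\begin{proof}[Proof of Theorem \ref{thm:main}]
There are $O(\sqrt\lambda\log n)$ phases with $\beta_i<1$, and the remaining $\Gamma_i$ form a geometric series. So $S=O(\sqrt n\lambda)$.

Binary search computes a weight of $x$ with $O(\log(n+\|x\|))$ queries. With high probability all points drawn have norm $n^{O(1)}$. By Lemma \ref{lem:sample}, the starting points cost $O(\sum_i\Gamma_i^2\log^4n)=O(n\lambda^{3/2}\log^4n)$ queries. We may treat all of them as exact, with total error probability $1/100$ over the runs below. By Lemma \ref{lem:step}, the walks cost $O(S^2/\eps^2)=O(n\lambda^2/\eps^2)$ expected queries.

The factors $W_{-1},W_0,\dots,W_m$ are independent. Their means are $Z_F(\beta_0)$, then $Z_F(\beta_{i+1})/Z_F(\beta_i)$, and finally $\gamma(K)/Z_F(\beta_m)$. So the output has mean $\gamma(K)$ for every guess $\lambda$.

Suppose $\lambda\ge L$. Since $F(x)\le\|x\|$, we have $\E W_{-1}\ge1/e$. Lemma \ref{lem:stop} gives $\E W_m\ge1/2$. Lemma \ref{lem:var} gives $\beta^2(\ln Z_F)''\le8L$. For $f=e^{-\alpha\beta F}$ under $\pi_{\beta F}$, Taylor's theorem then yields
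\[
\ln\frac{\|f\|_4}{\|f\|_1}=\frac14\ln\frac{Z_F((1+4\alpha)\beta)}{Z_F(\beta)}-\ln\frac{Z_F((1+\alpha)\beta)}{Z_F(\beta)}\le16\alpha^2L\le16.
\]
By Lemmas \ref{lem:avg} and \ref{lem:step}, $\Var W_i/(\E W_i)^2=O(\Gamma_i^2/N_i)=O(\eps^2\Gamma_i/(CS))$. Together with the term for $W_{-1}$, these sum to $O(\eps^2/C)$. By Chebyshev's inequality, the product has relative error at most $\eps$ with probability $0.99$.

To find $\lambda$, run the algorithm with error $1/2$ for $\lambda=16,32,\dots$. Stop when the output is at least $e^{-\lambda/2}$, or take $\lambda=n$ once the guess reaches $n$. If $\lambda<L$, then $\gamma(K)<e^{1-\lambda}$, so by Markov's inequality we stop with probability at most $e^{1-\lambda/2}$. These probabilities sum to less than $0.01$. At the first guess $\lambda\ge2L$ we stop with probability $0.99$. Thus we obtain $L\le\lambda=O(L)$, and we run once more with error $\eps$.

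With probability $0.9$ this procedure is accurate and stays within a constant times the cost computed above. Interleave $O(\log(1/p))$ copies, stop when three quarters have finished, and return the median. With probability $1-p$, three quarters of all copies are accurate and within budget, and then so is the median.
\end{proof}

\subsection{The sublinear algorithm}

We use the parameters of Figure \ref{fig:sub}. Its schedule is slow enough for one sample per phase to suffice.

\begin{lemma}\label{lem:product}
Let $H\ge0$ be convex on $\R^d$ with $\E_\gamma H\le e^k$, and let $X_i\sim\pi_{\beta_iH}$ be independent. Then $W_j=\prod_{i<j}e^{-(\beta_{i+1}-\beta_i)H(X_i)}$ has mean $Z=Z_H(\beta_j)$. If $Z\ge e^{-k}$, then $W_j\in[Z/2,2Z]$ except with probability $O(e^{-2k})$, and $W_j$ is an $O(e^{-k})$-estimate of $Z$.
\end{lemma}
\begin{proof}
The mean telescopes. Call the factors $Y_i$. We have $\E Y_0\ge1-e^{-2k}$, and $Y_0\ge e^{-1/10}$ except with probability $10e^{-2k}$.

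For $1\le i<j$, Jensen's inequality gives $Z_H(2\beta_i)\ge e^{-2k}$. By Lemma \ref{lem:var}, $t\mapsto\ln Z_H(t\beta_i)$ has second derivative $O(k)$ on $[1/2,2]$. Hence $\ln\E(Y_i/\E Y_i)^{\pm6k}=O(\alpha^2k^3)$. There are $O(k/\alpha)$ phases, so these terms sum to $O(1)$. By Markov's inequality, $\prod_{1\le i<j}Y_i/\E Y_i$ lies in $[2/3,3/2]$ except with probability $O((2/3)^{6k})$.

Finally, $W_j\le1$, so clipping it to $[Z/2,2Z]$ changes its mean by $O(e^{-2k})=O(e^{-k})Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
Here $\Gamma=24/\tau$ satisfies $\Gamma^2=O(k^2\sqrt n)$, and $m=O(k^5)$. If $\|y\|,\|G\|\le e^\lambda$, then $\E_vH(y,v)\le e^k$ and (F6) applies with $A=e^{O(k)}$. A weight then costs $k^{O(1)}$ queries, and we enforce this cap on all inputs. So a round costs $\sqrt n\,k^{O(1)}$ queries.

Call a round \emph{ideal} if, given $G$, the pairs $(y_i,v_i)\sim\pi_{\beta_iH}$ are exact and independent. Write $Z_i=Z_H(\beta_i)$.

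\medskip\noindent\emph{A round is close to ideal.}
Let $U_i$ be the Lipschitz function from Lemma \ref{lem:smooth} for $V=\beta_iF$. Put
\[
D_i=\{U_i\ne V_i\}\cup\{V_i>k\}\cup\{\|y\|>e^\lambda\}.
\]
That lemma gives $\E_G\int_{D_i}e^{-U_i}d\gamma=O(\eta^5)$. So, except with probability $O(m\eta^2)$, we have $\|G\|\le e^\lambda$ and $\int_{D_i}e^{-U_i}d\gamma\le\eta^3$ for all $i$. Fix such a $G$. Outside $D_i$, the weights are $\eta$-estimates of $e^{-U_i}$ by Lemma \ref{lem:product}.

Let $J$ be the last index with $Z_J\ge\eta^2$. For $i\le J$, both $\pi_{U_i}$ and $\pi_{V_i}$ give $D_i$ mass at most $\eta$, and they are proportional outside it. So they are $O(\eta)$-close.

Outside $D_{i-1}$ we have $U_i\le V_i\le V_{i-1}+1$. Indeed, Jensen's inequality gives $V_1\le\beta_1\E_vH$, and $V_i\le(1+\alpha)V_{i-1}$ for $i\ge2$. Also $\E_\gamma e^{-U_i}\le Z_i+\eta^3\le2Z_{i-1}$. Hence $\pi_{V_{i-1}}$, conditioned on avoiding $D_{i-1}$, is at most $6\pi_{U_i}$. Lemma \ref{lem:sample} with potential $U_i$ now couples phases $1,\dots,J$ in turn with the ideal ones.

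If $J<m$, then $Z_J\le Z_{J+1}^{1/(1+\alpha)}<\eta/2$. By Lemma \ref{lem:product}, the round then returns $0$ by phase $J$, except with probability $O(e^{-2k})$. In total, a round is within total variation $\eta\,(nk)^{O(1)}\le\sqrt\eta$ of an ideal round.

\medskip\noindent\emph{The mean of an ideal round.}
If $\omega\ne0$, then $t=1-\sigma^{-2}\le1/(4k\sqrt n)$ and $\ln\omega\le t\sqrt{nk}+nt^2$. So $\omega\le2$.

Since $F=0$ on $K$, the expectation of $W_m\omega$ equals that of $\omega$ for independent standard Gaussian $y,v,G$. In that experiment $X\sim\N(0,\sigma^2I)$ given $v$, and the first factor of $\omega$ is the density of $\gamma$ relative to this law. By (F4), $\E W_m\omega$ is within $2e^{-k/8}$ of $\gamma(K)$. The $W_i$ are nonincreasing, so stopping early loses at most $2\eta$. The bias is therefore at most $3\eta\le\eps e^{-L}/2$.

\medskip\noindent\emph{The second moment.}
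Let $a=\max\{\gamma(K),e^{-L}\}$ and $f=e^{-\beta_mF}$. Lemma \ref{lem:stop} gives $\E_\gamma f\le2a$. Lemma \ref{lem:product} gives $\E W_m^2\le4\E Z_m^2+O(e^{-k})$, and
\[
\E Z_m^2=\E\,f(y+\tau Gv)f(y'+\tau Gv')
\]
for independent standard Gaussian $y,y',v,v',G$.

Fix $v,v'$ with squared norms at most $2k$; the other values contribute at most $2e^{-k/8}$. The two arguments form a centered Gaussian vector in $\R^{2n}$. Its covariance has eigenvalues $1+s_l$ with $0\le s_l\le1/(2k\sqrt n)$. Its density $\rho$ relative to $\gamma$ satisfies
\[
\E_\gamma\rho^k=\prod_l(1+s_l)^{-(k-1)/2}(1-(k-1)s_l)^{-1/2}\le\exp\Big(\sum_lk^2s_l^2\Big)\le2.
\]
Since $f\le1$ and $a\ge e^{-k}$, H\"older's inequality bounds the expectation by $2(4a^2)^{1-1/k}=O(a^2)$.

So an ideal round has second moment $O(a^2)$. By Chebyshev's inequality, the average of $C/\eps^2$ ideal rounds is within $\eps a$ of $\gamma(K)$ with probability $0.9$. All the couplings succeed with probability $0.99$.
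\end{proof}

\section{Lower bound}

The notation in this section is independent of the earlier sections. Let $n$ be large and set
\[
M=\lceil\ln n\rceil,\quad m=M^3,\quad D=\Big\lfloor\frac{\ln n}{2000\ln M}\Big\rfloor,\quad p=\lceil\log_2D\rceil,\quad k_i=M^{2^{i+2}},\quad r_l=M^{-160l}.
\]
We show that $T=M^{D-1}=n^{1/2000-o(1)}$ queries do not suffice. Note that $k_{i+1}=k_i^2$ and $T\le k_p\le M^{8D}$.

\subsection{The random body}

A \emph{family of scale $\sigma$} is a Poisson process of \emph{nodes} $w=(c,h)\in\R^n\times\R$ with intensity $\nu=\N(0,\sigma^2I)\otimes me^{-h}dh$. A node carries the function $f_w(z)=h+\ip cz-\sigma^2\|z\|^2/2$.

Fix a point $b$ and change coordinates to $u=f_w(b)$ and $g=(c-\sigma^2b)/\sigma$. The intensity becomes $me^{-u}du\otimes\gamma$, and
\begin{equation}\label{eq:local}
f_w(z)=u+\sigma\ip g{z-b}-\sigma^2\|z-b\|^2/2.
\end{equation}
In particular, $A(b,u)=\{w:f_w(b)>u\}$ has measure $me^{-u}$.

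For each \emph{level} $j=1,\dots,D$ we build an independent forest. Let $\sigma_{j,i}=k_i^{34}/r_j$, so that $\sigma_{j,i}\,r_{j+2^i}=k_i^{-6}$. The roots have depth $0$ and form a family of scale $\sigma_{j,0}$. Each node of depth $i<p$ has an independent family of children, of scale $\sigma_{j,i+1}$. Put $\hat f_w=f_w$ at depth $p$. At depth $i<p$ put
\[
\hat f_w=f_w+k_{i+1}^{-10}\sup\{\hat f_{w'}:w'\text{ is a child of }w\}.
\]
From now on $\nu$ measures nodes together with their subtrees.

\begin{lemma}\label{lem:tails}
For a family of depth $i$ and scale $\sigma$, and $s=\sigma\|z-b\|$:
\begin{enumerate}
\item[(a)] $\nu\{\hat f(z)>t\}\le2me^{-t}$, and this measure does not depend on $z$.
\item[(b)] $\nu\{\hat f(z)>t,\ \hat f(b)>t\}\le2me^{-t-s^2/8}$, and the same holds for $f$.
\item[(c)] If $s\le k_i^{-6}$, then $\nu\{f(b)\le t,\ \hat f(z)>t+1/(2k_i)\}\le3me^{-t-k_i/2}$.
\end{enumerate}
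\end{lemma}
\begin{proof}
The variable $\Delta_z=\hat f(z)-f(z)$ is independent of $(c,h)$, and its law does not depend on $z$. We claim that $\E e^{q\Delta_z}\le2$ for $0\le q\le k_i^2$. This is trivial at depth $p$. If it holds at depth $i+1$, then the supremum over the children exceeds $t$ with probability at most $2me^{-t}$. With $\theta=qk_{i+1}^{-10}\le k_i^{-18}$, we get $\E e^{q\Delta_z}\le(2m)^\theta/(1-\theta)\le2$.

Let $Y=f(z)-f(b)\sim\N(-s^2/2,s^2)$. Integrating over $f(b)$, the three measures equal $me^{-t}$ times
\[
\E e^{\Delta_z},\qquad\E\min\{e^{\Delta_b},e^{Y+\Delta_z}\},\qquad\E\big(e^{Y+\Delta_z-1/(2k_i)}-1\big)_+.
\]
For (b), bound the minimum by the geometric mean. For (c), use $(e^x-1)_+\le e^{k_i^2x}$.
\end{proof}

Let $\lambda_j=M^{900D}k_0^{9(D-j)}$ and $L=\ln^4n$. Choose $R$ with $\gamma(RB_n)=e^{-L/2}$. Define
\[
K=\big\{\sqrt n\,z:\ \|z\|\le1,\ \ \hat f_w(z)\le\lambda_j(1-\|z\|^2)\text{ for every $j$ and every root $w$ of level $j$}\big\},
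\]
and let $K'=K\cap RB_n$. All scales are at most $\sigma_*=M^{432D}$, and $\lambda_j\ge\sigma_*^2$. So each $\hat f_w+\lambda_j\|z\|^2$ is convex, and hence so is $K$. By (F4),
\begin{equation}\label{eq:shell}
\lambda_1(1-R^2/n)\le2M^{936D}\sqrt{L/n}\le1.
\end{equation}

\begin{lemma}\label{lem:body}
With probability $1-o(1)$, we have $B_n\subseteq K'$, $\gamma(K')\ge e^{-L}$ and $\gamma(K)\ge4\gamma(K')$.
\end{lemma}
\begin{proof}
On $\|z\|\le n^{-1/2}$ we have $f_w\le h+\|c\|/\sqrt n$. These upper bounds have intensity at most $e^{2\sigma_*-u}du$. By the induction in Lemma \ref{lem:tails}, the supremum of $\hat f_w$ over a family and over this ball exceeds $t$ with probability at most $e^{3\sigma_*-t}$. Taking $t=\lambda_j/2$ gives $B_n\subseteq K'$.

Let $X$ be the fraction of the sphere of radius $\sqrt n$ that lies in $K$. By (a), $\E X\ge e^{-2Dm}\ge e^{-L/4}$. Two random unit vectors are within distance $1$ with probability at most $e^{-n/8}$. So (b) gives
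\[
\E X^2\le(\E X)^2\exp\big(2Dme^{-\sigma_{1,0}^2/8}\big)+e^{-n/8}=(1+o(1))(\E X)^2.
\]
Thus $X\ge e^{-L/4}/2$ with probability $1-o(1)$. Since $0\in K$, we have $\gamma(K)\ge X/2$ and $Xe^{-L/2}\le\gamma(K')\le e^{-L/2}$.
\end{proof}

\subsection{Hiding one constraint}

We expose families gradually. A family of depth $i$ has an explored set $E$, which is initially empty. To \emph{explore at $b$}, let $u(b)$ be the least $u$ with $\nu(A(b,u)\setminus E)\le M$; for root families take the least such $u\ge0$. Then add $A(b,u(b)-1/k_i)$ to $E$.

The nodes in the newly added part are \emph{found at $b$}. Those among them with $f_w(b)>u(b)$ are \emph{witnesses}. Given the past, the unfound nodes form a Poisson process outside $E$. An exploration raises $\nu(E)$ to at most $e^{1/k_i}(\nu(E)+M)$, so $\nu(E)\le3Mk_i$ after $k_i$ explorations.

Let $b$ and $z$ be determined by the past. By Lemma \ref{lem:tails}, each of the following fails with conditional probability $O(1/n)$. This holds for root families, and for other families explored at most $k_i$ times.
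\begin{enumerate}
\item[(G1)] A witness is found at $b$, unless this is a root family and $u(b)=0$.
\item[(G2)] Nodes found at $b$ have $f_w(b)\le M^2$, and unfound nodes have $\hat f_w(z)\le M^2$.
\item[(G3)] If $b$ has been explored and $\|z-b\|\le r_{j+2^i}$, then unfound nodes have $\hat f_w(z)\le u(b)-1/(2k_i)$.
\end{enumerate}

Now consider one root of level $j$, given by \eqref{eq:local} with fixed $b$ and $u$, with $g\sim\gamma$, and with random descendants. An adversary adaptively picks at most $T+1$ points, starting with $b$. It \emph{evaluates} $b$ and any of the others that it chooses, and learns the value of $\hat f$ there.

The evaluated set is \emph{sparse} if, for each $1\le i\le p$, it has no $k_i$ points at pairwise distances greater than $r_{j+2^i}$. With $s=\sigma_{j,0}\|z-b\|$, the root is \emph{tame} at a picked point $z$ if
\begin{align}
\hat f(z)&\le u+1+2k_0^4s-s^2/2,\quad\text{and}\label{eq:t1}\\
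\hat f(z)&\ge u-4k_0^{-2}\quad\text{in case $z$ is evaluated and }\|z-b\|\le r_{j+1}.\label{eq:t2}
\end{align}

\begin{lemma}\label{lem:tame}
With probability at least $1-10M^{-8}$, the root is tame at every picked point for as long as the evaluated set is sparse.
\end{lemma}
\begin{proof}
\emph{Simulation.} Stop as soon as sparseness would fail. For $1\le i\le p$, an evaluated point becomes an \emph{$i$-anchor} if no earlier $i$-anchor is within $r_{j+2^i}$ of it. There are fewer than $k_i$ of these.

To evaluate $z$, go through $i=1,\dots,p$ and choose an $i$-anchor within $r_{j+2^i}$ of $z$. Explore there every depth-$i$ family whose parent is found, unless that exploration was made before. Answer with the value of $\hat f(z)$ computed from the found nodes only.

We also stop if some depth-$i$ family has more than $k_i^2$ found nodes. Its count is dominated by a Poisson variable of mean $3Mk_i$, so this has probability $O(1/n)$ per family. Thus at most $k_i^4$ nodes of depth $i$ are found.

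For a found node $w$, let $(u_w,g_w)$ be its coordinates \eqref{eq:local} at the point $b_w$ where it was found. Let $P_i$ project onto the span of the vectors $z-b$, where $z$ ranges over the $l$-anchors with $l\le i$. For $P_{p+1}$ use all evaluated points. Then $P_i$ has rank at most $2k_i$. Put $s_i=\sigma_{j,i}\prod_{l=1}^ik_l^{-10}$, so that $s_i/s_{i-1}=k_i^7$.

At all times, for each found path $w_0,\dots,w_i$ starting at the root, we disclose
\begin{equation}\label{eq:data}
u_{w_i}\qquad\text{and}\qquad P_{i+1}(s_0g_{w_0}+\dots+s_ig_{w_i}).
\end{equation}
By subtraction, these data determine $P_ig_{w_i}$ for $i\ge1$. Hence they determine all simulated answers.

Whether a node $w$ of depth $i\ge1$ lies in a newly explored set depends only on $u_w$ and $P_ig_w$. So when $w$ is found, the rest of $g_w$ is a fresh standard Gaussian. All other disclosures are linear functionals chosen on the basis of earlier data. Therefore, given the data, the vector $(g_w)_w$ is a standard Gaussian conditioned on the linear equations \eqref{eq:data}. Its covariance is the orthogonal projection onto their null space $\mathcal Z$.

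\medskip\noindent\emph{Little is learned about each $g_w$.}
Let $w$ have depth $i$, and let $e$ be a unit vector with $P_{i+1}e=0$. Form the vector with entry $e$ at $w$, entry $-(s_i/s_l)(P_{l+1}-P_l)e$ at each found descendant of depth $l>i$, and zero elsewhere. It lies in $\mathcal Z$. Hence, given the data,
\[
1-\Var\ip{g_w}e\le\sum_{l>i}k_l^4\,k_l^{-14}\|P_{l+1}e\|^2.
\]
Summing over an orthonormal basis gives
\[
n-\mathrm{tr}\,\Cov(g_w)\le2k_{i+1}+\sum_{l>i}2k_l^{-8}\le3k_i^2.
\]
Suppose $i\ge1$. The node $w$ is drawn from a subset of measure at least $M$ inside a set $A(b_w,\cdot)$ of measure at most $3Mk_i$. So at that time $\E\|P_ig_w\|^2\le3k_i\cdot2k_i$, and $\E\|g_w\|^2\le n+6k_i^2$. The last bound also holds for the root.

The conditional mean of $g_w$ is therefore a martingale with second moment at most $9k_i^2$. By Doob's inequality, its norm ever exceeds $k_i^4$ with probability at most $9k_i^{-6}$. Over all found nodes, these probabilities sum to at most $\sum_i9k_i^{-2}$.

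In any direction determined by the data, $g_w$ minus its conditional mean is Gaussian with variance at most $1$. So we may assume that for all picked $z$ and all found $w$ of depth $i$,
\begin{equation}\label{eq:small}
|\ip{g_w}{z-b_w}|\le2k_i^4\|z-b_w\|.
\end{equation}
We may also assume (G1)--(G3) for all families below the root. These assumptions add at most $\sqrt n$ failure events, each of probability $O(1/n)$. The total failure probability is at most $10k_0^{-2}=10M^{-8}$.

\medskip\noindent\emph{Conclusion.}
We prove three statements about found nodes $w$ of depth $i$, by downward induction on $i$:
\begin{itemize}
\item $\hat f_w-f_w\le k_i^{-2}$ at the current point $z$;
\item if $z$ is evaluated, then $\hat f_w-f_w\ge-k_i^{-2}$ at $z$;
\item if $z$ is evaluated, then $\hat f_w(z)$ is computed correctly.
\end{itemize}
They are trivial at depth $p$. Assume them at depth $i\ge1$ and consider a family of that depth.

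By (G2), \eqref{eq:local} and \eqref{eq:small}, all its members have $\hat f_w(z)\le M^2+2k_i^8+1\le k_i^9$. If $z$ is evaluated and has anchor $a$, a witness found at $a$ has $\hat f_w(z)\ge u(a)-4k_i^{-2}$. By (G3), it beats every unfound member. Its value is also at least $-k_i$, because $me^{-u(a)}\le3Mk_i$. Multiplying by $k_i^{-10}$ gives the three statements at depth $i-1$.

At depth $0$ they show that the simulation is exact. Together with \eqref{eq:small}, they give \eqref{eq:t1} and \eqref{eq:t2}.
\end{proof}

\subsection{Counting queries}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Fix the random bits of an algorithm that makes at most $T$ queries. We simulate the oracle of $K$. A query $\sqrt n\,z$ with $\|z\|>1$ is answered ``outside''. Otherwise we visit the levels $j=D,D-1,\dots,1$ as follows, with $\rho_j=k_0^5/\sigma_{j,0}=k_0^{-29}r_j$.
\begin{enumerate}
\item If no level-$j$ anchor is within $r_{j+1}$ of $z$, make $z$ a level-$j$ anchor and explore the root family at $z$. Let $a$ be a level-$j$ anchor within $r_{j+1}$ of $z$.
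\item Evaluate at $z$ every level-$j$ root that was found at an anchor within $\rho_j$ of $z$.
\item If $u(a)>2$, stop. Otherwise $z$ \emph{passes} level $j$.
\end{enumerate}

A found root treats the current query and all later ones as picked points. It \emph{breaks} as soon as its evaluated set is not sparse or it is not tame. If it breaks while its evaluated set is still sparse, we say that it \emph{fails}. A broken root is evaluated at the current query and at all later ones.

When a root found at $a$ breaks, we at once reset $u(a)=0$ and add $A(a,-1/k_0)$ to the explored set. The new roots count as found at $a$, and step 2 applies to them. Finally, we answer ``outside'' exactly when some root evaluated at $z$ violates its constraint.

\medskip\noindent\emph{The answers are correct.}
With probability $1-o(1)$, (G1)--(G3) hold for the root families throughout. Consider a visited level. By \eqref{eq:t1}, found roots that are not evaluated are negative at $z$. By (G3), unfound roots are negative at $z$ if $u(a)=0$. If $u(a)>0$, there is an unbroken witness at $a$, and by \eqref{eq:t2} it beats every unfound root. So any violation at a visited level is detected.

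Suppose we stop at level $j$. The witness then has $\hat f_w(z)>1$. If $\lambda_j(1-\|z\|^2)\le1$, we correctly answer ``outside''. Otherwise the constraints of the unvisited levels have right-hand sides above $k_0^9$. By (G2) and \eqref{eq:t1}, only broken roots can violate them, and those are evaluated.

\medskip\noindent\emph{No query passes level $1$.}
Let $N_l$ be the largest number of queries that pass level $l$ and have pairwise distances greater than $r_l$. By convention, every query passes the levels $l>D$. Level $j$ has at most $N_{j+1}$ anchors.

Let $B_j$ count the level-$j$ roots that fail. Each of the at most $2N_{j+1}$ explorations at this level exposes a subset of some $A(a,-1)$, a set of measure at most $3m$. Given the past, Mecke's formula for Poisson processes expresses the expected number of its roots that fail as an integral. The integrand is the probability that an inserted root $w$ fails, and we enlarge the domain to all of $A(a,-1)$.

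On that set, $g_w$ is standard Gaussian and independent of $u_w$. Until $w$ breaks, the rest of the simulation sees it only through evaluations, and so acts as an adversary in Lemma \ref{lem:tame}. Hence
\[
\E B_j\le60mM^{-8}\,\E N_{j+1}\le M^{-2}\,\E N_{j+1}.
\]

Let $z$ pass level $j$ with anchor $a$. Then $A(a,2)$, which has measure $me^{-2}$, has been explored. By Lemma \ref{lem:tails}(b), the anchors farther than $\rho_j$ from $a$ account for measure at most $1$ of it. An anchor with no broken root has added measure at most $M+m(e^{1/k_0}-1)\le M+1$. So the ball of radius $3\rho_j$ around $z$ contains one of the following:
\begin{itemize}
\item at least $M^2/10$ level-$j$ anchors;
\item an anchor at which a failed root was found;
\item for some $i\ge1$, a set of $k_i$ queries at pairwise distances greater than $r_{j+2^i}$, all of which passed every level above $j$.
\end{itemize}
For points $z$ that are more than $r_j$ apart, these balls are more than $r_j/2$ apart. Therefore
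\[
\E N_j\le\frac{11}{M^2}\,\E N_{j+1}+\sum_{i=1}^p\frac{\E N_{j+2^i}}{k_i}.
\]
The bound $\E N_l\le TM^{l-D-1}$ is trivial for $l>D$. It follows for all $l$ by downward induction, since $11/M+\sum_{i\ge1}M^{2^i}/k_i\le1$. Thus $\E N_1\le1/M$.

\medskip
So with probability $1-o(1)$, the answers are those of $K$ and every query stops at some level. By \eqref{eq:shell}, every query outside $RB_n$ is then answered ``outside''. Hence the algorithm receives the same answers from $K$ and from $K'$. By Lemma \ref{lem:body}, both are valid inputs, and no number approximates both measures to relative error $1/2$. The two success probabilities therefore sum to at most $1+o(1)$ on average, and they cannot both be at least $3/4$.
\end{proof}

\section{Concluding remarks}
\begin{enumerate}
\item We have not determined the exponent of $n$ when $\ln(1/\gamma(K))$ is polylogarithmic. Our lower bound uses wasteful constants, but we do not expect that tuning them would reach $1/2$.
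\item The power of $L$ in Theorem \ref{thm:sub} is large, and we have not tried to reduce it. Do $O^*(\sqrt n\,L^{5/2})$ queries suffice in the setting of Theorem \ref{thm:main}? This would agree with that theorem at $L=n$.
\item When $\gamma(K)=e^{-\Omega(n)}$, Theorem \ref{thm:main} removes the logarithmic factors from the cubic bound but does not lower its exponent.
\end{enumerate}

\end{document}
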